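\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}_T}
\newcommand{\jr}{\langle r\rangle}

\title{A short proof of space-time $L^2$ estimates and almost global existence for elastic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the three main theorems of Hidano and Zha [Forum Math. 30 (2018)]: the Keel-Smith-Sogge type estimates for perturbed linear elastic waves, almost global existence for nonlinear elastic waves with small data in a weighted $H^4\times H^3$ space, and almost global existence for small radial data in $H^3\times H^2$. The linear estimates come from a single multiplier, whose radial profile is a primitive of the weight to be estimated. The argument needs neither the earlier estimate of Zha nor the theory of Muckenhoupt weights, and it removes one error term. Each existence theorem then follows from one elementary Sobolev inequality.\\
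\emph{keywords}: Elastic waves; Keel-Smith-Sogge type estimates; multiplier method; almost global existence
\end{abstract}

\section{Introduction and main results}

Keel, Smith and Sogge \cite{KSS} showed that a weighted space-time $L^2$ estimate with a logarithmic loss, now called a KSS estimate, can replace pointwise decay in time in proofs of almost global existence. Quasilinear problems require such an estimate for variable coefficients. For wave operators it is obtained by the multiplier method of Rodnianski \cite[Appendix]{Sterbenz}; see Metcalfe and Sogge \cite{MS}, and Hidano, Wang and Yokoyama \cite{HWY} for weights that are singular at the origin. For perturbed elastic waves, Zha \cite{Zha} treated the weight $\langle x\rangle^{-1/2}$. Hidano and Zha \cite{HZ} then treated the singular weight $\langle x\rangle^{-\delta}|x|^{-1/2+\delta}$ and deduced two almost global existence theorems at low regularity.

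The purpose of this paper is to simplify the proofs of the three theorems of \cite{HZ}. There the region $|x|\geq1$ is controlled by the estimate of \cite{Zha}, in a componentwise form that has to be extracted from its proof. A second multiplier argument handles $|x|\leq 1$, and the two bounds are then combined. The nonlocal terms are estimated by the $A_2$ theory of singular integrals. The applications use six weighted Sobolev inequalities, one of which rests on a trace theorem in fractional Sobolev spaces. We make three changes.
\begin{itemize}
\item We use one multiplier $f\partial_r+f/r$, and take for $f'$ the square of the desired weight, cut down beyond $r\approx T$. Then $f$ has size $\log(2+T)$, which is exactly the loss a KSS estimate allows. One identity covers all of space, and nothing has to be imported from \cite{Zha}.
\item The weighted bounds for the nonlocal terms are reduced to Hardy's inequality in the Fourier variable. The linear theorem thus depends only on integration by parts, Plancherel's theorem and Hardy's inequality.
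\item For each existence theorem, all nonlinear terms are estimated by a single inequality.
\end{itemize}
The resulting linear estimate is also stronger than that of \cite{HZ}; see Remark \ref{rem:compare}.

Several ingredients are not new. The Hodge decomposition, the general form of the multiplier and the regrouping of the perturbation in \eqref{pair} below are those of \cite{Zha,HZ}. Building a multiplier from a prescribed weight is in the spirit of Metcalfe and Tataru \cite{MT}. The bounds in Lemma \ref{lem:riesz} are special cases of the $A_2$ theory \cite{Stein}, and the use of Hardy's inequality for the weight $\langle x\rangle$ is folklore. Lemma \ref{lem:product} is a bilinear form of the Sobolev inequality on unit shells used in \cite{KSS}.

We briefly recall the background. John proved that small elastic waves can form singularities \cite{John84} and that they exist almost globally \cite{John88}. Klainerman and Sideris \cite{KS} simplified the latter proof by using the scaling operator, which requires more decay of the data than is assumed below. Under the null condition, global existence is due to Agemi \cite{Agemi} and Sideris \cite{Sideris}; see also \cite{HZ2,ZP} for data of lower regularity. Weighted space-time estimates for the elastic system with constant principal part can be found in \cite{KKS,KimSeo}.

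The rest of this section states the results. Theorems \ref{thm:KSS}, \ref{thm:AG} and \ref{thm:rad} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4}, respectively.

\subsection{Space-time $L^2$ estimates for perturbed linear elastic waves}

Fix $0<c_2<c_1$. For $u=(u^1,u^2,u^3)$, with repeated indices summed, let
\[
Lu=\partial_t^2u-c_2^2\Delta u-(c_1^2-c_2^2)\nabla\dv u,\qquad
(Hu)^i=\partial_l(h^{ij}_{lm}\partial_mu^j),\qquad L_h=L+H .
\]
We write $\partial=(\partial_t,\nabla)$, $r=|x|$, $\jr=(1+r^2)^{1/2}$, $|h|=\sum|h^{ij}_{lm}|$, $S_T=[0,T]\times\R^3$ and $\D=C^\infty([0,T];C_0^\infty(\R^3;\R^3))$. The norm and inner product of $L^2(\R^3)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Mixed norms are taken over $S_T$. For $0<\delta<1/2$ put
\[
w=\jr^{-\delta}r^{-1/2+\delta},\qquad \ell_T=\log(2+T),
\]
and define
\begin{align*}
\|u\|_{X(T)}&=\|\partial u\|_{L^\infty_tL^2_x}+\ell_T^{-1/2}\|w\,\partial u\|_{L^2_{t,x}}+\ell_T^{-1/2}\|r^{-1}w\,u\|_{L^2_{t,x}},\\
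K&=\|\partial u(0)\|+\|L_hu\|_{L^1_tL^2_x}+\big\||\partial h||\nabla u|\big\|_{L^1_tL^2_x}+\big\|\jr^{-1}|h||\nabla u|\big\|_{L^1_tL^2_x}.
\end{align*}
Unless stated otherwise, constants are independent of $T$.

\begin{thm}\label{thm:KSS}
Let $0<\delta<1/2$. Suppose that $h^{ij}_{lm}=h^{ji}_{ml}$, $|h|\leq c_2^2/2$ and $\partial h\in L^1_tL^2_{x,\rm loc}$. Then every $u\in\D$ satisfies
\begin{equation}\label{KSS}
\|u\|_{X(T)}\leq CK+C\ell_T^{-1/2}\big\|w|h||\nabla u|\big\|_{L^2_{t,x}},
\end{equation}
where $C=C(c_1,c_2,\delta)$. In particular, there is $\eta=\eta(c_1,c_2,\delta)>0$ such that $|h|\leq\eta$ implies
\begin{equation}\label{KSSclean}
\|u\|_{X(T)}\leq CK .
\end{equation}
\end{thm}

\begin{rem}\label{rem:compare}
Theorem 1.1 of \cite{HZ} consists of two estimates. The second is \eqref{KSS} with $\ell_T^{1/2}$ in place of $\ell_T^{-1/2}$ in the last term, and it follows from \eqref{KSS} because $\ell_T\geq\log2$. The first, due to \cite{Zha}, is \eqref{KSSclean} with $\jr^{-1/2}$ and $\jr^{-3/2}$ in place of $w$ and $r^{-1}w$. These weights are smaller, so it follows from \eqref{KSSclean} with $\delta=1/4$.
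\end{rem}

\subsection{Almost global existence for nonlinear elastic waves}

From now on, except in Section \ref{sec2}, we fix $0<\delta\leq1/4$. Consider
\begin{equation}\label{Cauchy}
Lu=N(u,u),\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
where $N(u,v)^i=\partial_l(g^{ijk}_{lmn}\partial_mu^j\partial_nv^k)$ and $g$ is a constant isotropic tensor with
\begin{equation}\label{sym}
g^{ijk}_{lmn}=g^{jik}_{mln}=g^{kji}_{nml}.
\end{equation}
For $i<j$ let $\Omega_{ij}=x_i\partial_j-x_j\partial_i$ and $\widetilde\Omega_{ij}=\Omega_{ij}I+e_i\otimes e_j-e_j\otimes e_i$. Set $Z=(\nabla,\widetilde\Omega)$, and let $Z^a$ denote a product of $|a|$ of these operators. Define
\[
\|v\|_{Z,k}^2=\sum_{|a|\leq k}\|Z^av\|^2,\qquad
\|u\|_{X^k_Z(T)}=\sum_{|a|\leq k-1}\|Z^au\|_{X(T)} .
\]
The space $X^k_Z(T)$ is the closure of $\D$ in the last norm. The hypotheses below determine $u_0$ only up to a constant, and nonzero constants have infinite $X(T)$ norm. So, as usual, $u_0$ is understood to be the representative in $L^6(\R^3)$.

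\begin{thm}[{\cite[Theorem 1.2]{HZ}}]\label{thm:AG}
There are $\kappa,\varepsilon_0>0$ with the following property. If $0<\varepsilon\leq\varepsilon_0$ and
\[
\|\nabla u_0\|_{Z,3}+\|u_1\|_{Z,3}\leq\varepsilon,
\]
then \eqref{Cauchy} has a unique classical solution in $X^4_Z(T_\varepsilon)$, where $T_\varepsilon=\exp(\kappa/\varepsilon)$.
\end{thm}

\subsection{Low regularity almost global existence for radial data}

A vector field is radial if it has the form $x\phi(r)$, or equivalently if $u(Ox)=Ou(x)$ for every rotation $O$. Let $X^k_{\rm rad}(T)$ be the set of radial $u$ for which
\[
\|u\|_{X^k(T)}=\sum_{|a|\leq k-1}\|\nabla^au\|_{X(T)}<\infty .
\]

\begin{thm}[{\cite[Theorem 1.3]{HZ}}]\label{thm:rad}
There are $\kappa,\varepsilon_0>0$ with the following property. If $0<\varepsilon\leq\varepsilon_0$, the data are radial and
\[
\|\nabla u_0\|_{H^2}+\|u_1\|_{H^2}\leq\varepsilon,
\]
then \eqref{Cauchy} has a unique solution in $X^3_{\rm rad}(T_\varepsilon)$, where $T_\varepsilon=\exp(\kappa/\varepsilon)$.
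\end{thm}

\section{Proof of Theorem \ref{thm:KSS}}\label{sec2}

We pair the curl-free and divergence-free parts of the equation with the same multiplier and add the results. The perturbation then recombines into a local term, up to two remainders that contain second order Riesz transforms. We first prove the bound needed for these remainders and choose the multiplier. We use Hardy's inequality $\|r^{-1}v\|\leq2\|\nabla v\|$ throughout.

\begin{Lemma}\label{lem:riesz}
Let $R=\partial_j\partial_k\Delta^{-1}$. For $v\in L^2(\R^3)$ we have
\[
\|\jr^{-1}Rv\|\leq C\|\jr^{-1}v\|,\qquad \|wRv\|\leq C\|wv\| .
\]
\end{Lemma}

\begin{proof}
Let $\rho>0$ and $\phi=(\rho^2+r^2)^{1/2}$. The symbol $m$ of $R$ satisfies $|m|\leq1$ and $|\nabla m|\leq C/|\xi|$. For Schwartz functions $\psi$, Plancherel's theorem and Hardy's inequality in $\xi$ give
\[
\|\phi R\psi\|^2=\rho^2\|m\hat\psi\|^2+\|\nabla(m\hat\psi)\|^2\leq\rho^2\|\hat\psi\|^2+C\|\nabla\hat\psi\|^2\leq C\|\phi\psi\|^2 .
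\]
Since $R$ is self-adjoint, duality yields, uniformly in $\rho$,
\begin{equation}\label{rho}
\int\frac{|Rv|^2}{\rho^2+r^2}\,dx\leq C\int\frac{|v|^2}{\rho^2+r^2}\,dx .
\end{equation}
The case $\rho=1$ is the first claim. For the second, integrate \eqref{rho} against $\mu(\rho)\,d\rho$, where $\mu(\rho)=\min(\rho,1)^{2\delta}$, and note that
\[
\int_0^\infty\frac{\mu(\rho)\,d\rho}{\rho^2+r^2}=\frac1r\int_0^\infty\frac{\mu(r\tau)\,d\tau}{1+\tau^2}\approx\frac{\mu(r)}r\approx w^2 .
\]
Here we used $\mu(r)\mathbf 1_{\tau\geq1}\leq\mu(r\tau)\leq\mu(r)(1+\tau^{2\delta})$ and $2\delta<1$.
\end{proof}

Define $f$ and $\lambda$ by
\[
f(0)=0,\qquad f'(r)=\min\{r^{2\delta-1},\ r^{-1},\ (2+T)r^{-2}\},\qquad \lambda=f/r .
\]
The three powers apply on $(0,1]$, $[1,2+T]$ and $[2+T,\infty)$, respectively. Hence $f$ is concave, $f\leq(2\delta)^{-1}+\ell_T+1$, and
\begin{gather}
0<f'\leq\lambda,\qquad -rf''\geq(1-2\delta)f'\ \text{ a.e.},\qquad f\leq C\ell_T,\label{f1}\\
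w^2\leq f'+(2+T)^{-1},\qquad \lambda\leq Cw^2+C\ell_T\jr^{-1}.\label{f2}
\end{gather}
The multiplier is
\[
M=\lambda\Lambda=Y\cdot\nabla+\lambda,\qquad\text{where }\Lambda=x\cdot\nabla+1,\quad Y=\lambda x .
\]
We have $|Y|=f$ and
\begin{equation}\label{Y}
\partial_jY^k=\lambda\delta_{jk}+(f'-\lambda)\frac{x_jx_k}{r^2},\qquad
r|\nabla\lambda|=\lambda-f'\leq\lambda,\qquad \Delta\lambda=\frac{f''}r .
\end{equation}
Below, $M$ acts only on functions that belong to $H^k(\R^3)$ for every $k$. The integrations by parts are then legitimate: $\nabla\lambda$ is locally Lipschitz away from the origin, $Y$ and $\lambda$ are bounded with their gradients for $r\geq1$, and the boundary terms on a small sphere $r=\rho$ are $O(\rho^{2\delta})$.

\begin{Lemma}\label{lem:mor}
Let $\Box_c=\partial_t^2-c^2\Delta$ with $c>0$, and let $v\in C^2([0,T];H^k)$ for every $k$. There is $c_0=c_0(c,\delta)>0$ such that
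\[
(\Box_cv,Mv)\geq\frac d{dt}(\partial_tv,Mv)+c_0\int f'\Big(|\partial v|^2+\frac{|v|^2}{r^2}\Big)dx .
\]
\end{Lemma}

\begin{proof}
Since $\dv Y=2\lambda+f'$, we have $(\psi,M\psi)=-\frac12\int f'|\psi|^2dx$. Applying this to $\partial_tv$ and to $\partial_jv$, and using \eqref{Y}, we get
\begin{align*}
(\partial_t^2v,Mv)&=\frac d{dt}(\partial_tv,Mv)+\frac12\int f'|\partial_tv|^2dx,\\
(-\Delta v,Mv)&=(\partial_jv,M\partial_jv)+\int\Big(\partial_jY^k\,\partial_jv\cdot\partial_kv-\frac{\Delta\lambda}2|v|^2\Big)dx\\
&=\int\Big(\frac{f'}2|\nabla v|^2+(\lambda-f')\big(|\nabla v|^2-|\partial_rv|^2\big)-\frac{f''}{2r}|v|^2\Big)dx .
\end{align*}
The lemma now follows from \eqref{f1}.
\end{proof}

We turn to \eqref{KSS}. Mollifying $h$, after even reflection at $t=0$ and $t=T$, preserves the hypotheses, and the right side of \eqref{KSS} converges. So we may assume that $h$ is smooth. Put $F=L_hu$. The energy
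\[
\mathcal E=\int\big(|\partial_tu|^2+c_2^2|\nabla u|^2+(c_1^2-c_2^2)(\dv u)^2-h^{ij}_{lm}\partial_lu^i\partial_mu^j\big)dx
\]
is comparable to $\|\partial u\|^2$, and $\mathcal E'=2(F,\partial_tu)-\int\partial_th^{ij}_{lm}\partial_lu^i\partial_mu^j\,dx$. Therefore $\|\partial u(t)\|\leq CK$ on $[0,T]$.

Let $P=\nabla\Delta^{-1}\dv$ and $Q=I-P=-\curl\Delta^{-1}\curl$, and set
\[
p=Pu,\qquad q=Qu,\qquad E^2=|\partial p|^2+|\partial q|^2+r^{-2}(|p|^2+|q|^2).
\]
Then $|\partial u|+r^{-1}|u|\leq2E$. By Plancherel's theorem and Hardy's inequality,
\begin{equation}\label{energy}
\|E(t)\|\leq C\|\partial u(t)\|\leq CK .
\end{equation}
It remains to bound $\|wE\|_{L^2_{t,x}}$. This norm is finite because $r^{-2}w^2$ is integrable near the origin.

Write $Hu=\nabla\alpha+\curl\beta$, where $\alpha=\Delta^{-1}\dv Hu$ and $\beta=-\Delta^{-1}\curl Hu$. Since $Hu$ is a divergence, $\alpha$ and the components of $\beta$ are linear combinations of the functions $R(h^{ij}_{lm}\partial_mu^j)$. By Lemma \ref{lem:riesz}, the function $G=|h||\nabla u|+|\alpha|+|\beta|$ satisfies
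\begin{equation}\label{G}
\|\jr^{-1}G\|\leq C\big\|\jr^{-1}|h||\nabla u|\big\|,\qquad \|wG\|\leq C\big\|w|h||\nabla u|\big\| .
\end{equation}
Applying $P$ and $Q$ to $L_hu=F$ gives
\[
\Box_{c_1}p=PF-Hu+\curl\beta,\qquad \Box_{c_2}q=QF-Hu+\nabla\alpha .
\]
We pair these equations with $Mp$ and $Mq$ and add:
\begin{equation}\label{pair}
\begin{split}
(\Box_{c_1}p,Mp)+(\Box_{c_2}q,Mq)={}&(PF,Mp)+(QF,Mq)-(Hu,Mu)\\
&+(\beta,\curl Mp)-(\alpha,\dv Mq).
\end{split}
\end{equation}

Since $|\Lambda p|+|\Lambda q|\leq2rE$, we have $|Mp|+|Mq|\leq C\ell_TE$. So the first two terms on the right are at most $C\ell_T\|F\|\|E\|$.

For the last two terms, note that $\partial_j\Lambda=(\Lambda+1)\partial_j$. Thus $\Lambda p$ is curl-free and $\Lambda q$ is divergence-free, and by \eqref{Y}
\[
|\curl Mp|+|\dv Mq|=|\nabla\lambda\times\Lambda p|+|\nabla\lambda\cdot\Lambda q|\leq2\lambda E .
\]
These two terms are therefore at most $2\int\lambda GE\,dx$.

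For the middle term, \eqref{Y} gives $\partial_lMu=Y\cdot\nabla\partial_lu+O(\lambda E)$. By the symmetry of $h$,
\begin{align*}
-(Hu,Mu)&=\int h^{ij}_{lm}\partial_mu^j\,\partial_l(Mu)^i\,dx\\
&=-\frac12\int\dv(h^{ij}_{lm}Y)\,\partial_lu^i\partial_mu^j\,dx+O\Big(\int\lambda|h||\nabla u|E\,dx\Big).
\end{align*}
This is at most $C\ell_T\big\||\partial h||\nabla u|\big\|\|E\|+C\int\lambda GE\,dx$.

Now integrate \eqref{pair} over $[0,T]$ and apply Lemma \ref{lem:mor} to $p$ and $q$. The terms at $t=0$ and $t=T$ are at most $C\ell_T\|E\|^2$. In view of \eqref{energy}, we obtain
\[
\iint_{S_T}f'E^2\,dxdt\leq C\ell_TK^2+C\iint_{S_T}\lambda GE\,dxdt .
\]
Inserting both inequalities of \eqref{f2}, and then \eqref{energy} and \eqref{G}, we find
\begin{align*}
\|wE\|_{L^2_{t,x}}^2&\leq C\ell_TK^2+C\ell_T\|\jr^{-1}G\|_{L^1_tL^2_x}\|E\|_{L^\infty_tL^2_x}+C\|wG\|_{L^2_{t,x}}\|wE\|_{L^2_{t,x}}\\
&\leq C\ell_TK^2+C\big\|w|h||\nabla u|\big\|_{L^2_{t,x}}\|wE\|_{L^2_{t,x}} .
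\end{align*}
Hence $\|wE\|_{L^2_{t,x}}\leq C\ell_T^{1/2}K+C\|w|h||\nabla u|\|_{L^2_{t,x}}$, which together with \eqref{energy} proves \eqref{KSS}. If $|h|\leq\eta$, the last term of \eqref{KSS} is at most $C\eta\|u\|_{X(T)}$, and \eqref{KSSclean} follows for small $\eta$. \qed

\begin{rem}\label{rem:density}
If also $\partial h\in L^\infty_tL^3_x$, then \eqref{KSSclean} holds for all $u\in L^\infty_tL^6_x$ with $\partial u\in H^1(S_T)$. Indeed, radial cut-offs and mollification produce $u_\nu\in\D$ with $\partial u_\nu\to\partial u$ in $H^1(S_T)$. By the Hardy and Sobolev inequalities, both sides of \eqref{KSSclean} are at most $C_{T,h}\|\partial u\|_{H^1(S_T)}$, so we can pass to the limit.
\end{rem}

\section{Proof of Theorem \ref{thm:AG}}\label{sec3}

In this section we combine \eqref{KSSclean} with one product inequality. Let $\Gamma=(\nabla,\Omega)$, acting on scalar functions.

\begin{Lemma}\label{lem:product}
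If $j,k\geq0$ are integers with $j+k=2$, then
\[
\|\varphi\psi\|\leq C\sum_{|a|\leq j}\|\jr^{-1/2}\Gamma^a\varphi\|\sum_{|b|\leq k}\|\jr^{-1/2}\Gamma^b\psi\| .
\]
\end{Lemma}

\begin{proof}
On a compact three-dimensional manifold with boundary, $H^2\subset L^\infty$ and $H^1\subset L^4$. Thus $\|\varphi\psi\|_{L^2}\leq C\|\varphi\|_{H^j}\|\psi\|_{H^k}$ there. For $\nu=0,1,\dots$ let $A_\nu=\{\nu\leq r\leq\nu+1\}$ and $\|\varphi\|_{j,\nu}=\sum_{|a|\leq j}\|\jr^{-1/2}\Gamma^a\varphi\|_{L^2(A_\nu)}$. We claim that
\[
\|\varphi\psi\|_{L^2(A_\nu)}\leq C\|\varphi\|_{j,\nu}\|\psi\|_{k,\nu}.
\]
For $\nu=0$ this is the inequality above on the unit ball. For $\nu\geq1$, identify $A_\nu$ with $\Sigma=[0,1]\times S^2$ by polar coordinates, so that $dx\approx\nu^2dr\,d\omega$. The fields $\partial_r$ and $\Omega$ span the tangent spaces of $\Sigma$, and $|\partial_r^i\varphi|\leq|\nabla^i\varphi|$. Hence
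\[
\|\varphi\|_{H^j(\Sigma)}\leq C\nu^{-1/2}\|\varphi\|_{j,\nu},\qquad \|\varphi\psi\|_{L^2(A_\nu)}\leq C\nu\|\varphi\psi\|_{L^2(\Sigma)},
\]
and the claim follows. Now square it and sum over $\nu$.
\end{proof}

Put $s=3$; the next section will use $s=2$. Write $\|u\|_*=\|u\|_{X_Z^{s+1}(T)}$ and
\[
|\partial u|_k=\sum_{|a|\leq k}|\partial Z^au|,\qquad [u]_k=\sum_{|a|\leq k}\|w\,\partial Z^au\| .
\]
Thus $\|[u]_s\|_{L^2_t}\leq\ell_T^{1/2}\|u\|_*$ and $\|[u]_0\|_{L^2_t}\leq\ell_T^{1/2}\|u\|_{X(T)}$. The operators $\Omega$ and $\widetilde\Omega$ differ by constant matrices, and $[\Omega,\partial]$ is a combination of the $\partial$. So $|\Gamma^a\partial Z^bu|\leq C|\partial u|_{|a|+|b|}$. Since $\jr^{-1/2}\leq w$, Lemma \ref{lem:product} gives
\begin{equation}\label{prod}
\begin{aligned}
\big\||\partial u|_j\,|\partial v|_k\big\|&\leq C[u]_s[v]_s&&\text{if }j,k\leq s\text{ and }j+k\leq s+1,\\
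\big\||\partial u|_1\,|\partial v|\big\|&\leq C[u]_s[v]_0 .
\end{aligned}
\end{equation}
Indeed, in both lines the two factors together have at least two derivatives to spare.

By \eqref{sym}, $N(u,u)=B(u,u)$, where $B(v,u)^i=2g^{ijk}_{lmn}\partial_l\partial_mv^j\partial_nu^k$. The coefficients $h^{ij}_{lm}=-2g^{ijk}_{lmn}\partial_nu^k$ are symmetric, and
\begin{equation}\label{Lh}
(L_hv)^i=(Lv-B(v,u))^i+(\partial_lh^{ij}_{lm})\partial_mv^j .
\end{equation}
If $\|u\|_*$ is small, then $|h|\leq\eta$ and $\partial h\in L^\infty_tL^3_x$ by the Sobolev embedding. So \eqref{KSSclean} yields, for $v$ as in Remark \ref{rem:density},
\begin{equation}\label{lin}
\|v\|_{X(T)}\leq C\|\partial v(0)\|+C\|Lv-B(v,u)\|_{L^1_tL^2_x}+C\big\||\partial u|_1|\partial v|\big\|_{L^1_tL^2_x}.
\end{equation}

Let $T=T_\varepsilon$. Then $\varepsilon\ell_T\leq\kappa+\varepsilon_0\log3$, which is as small as we wish when $\kappa$ and $\varepsilon_0$ are small. Step 1 below is the estimate that determines the lifespan. Steps 2--4 are the standard construction of the solution, which is not written out in \cite{HZ} and is included for completeness.

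\medskip
\emph{Step 1. Uniform bounds.} For $\nu\geq0$ choose $C_0^\infty$ data within distance $2^{-\nu}\varepsilon$ of $(u_0,u_1)$ in the norm of the hypothesis. They are obtained by cutting off and mollifying with radial functions. The cut-off errors tend to zero because $r^{-1}Z^au_0\in L^2$ for $|a|\leq s$, by Hardy's inequality and $|\widetilde\Omega_{ij}v|\leq r|\nabla v|+|v|$. Set $u^{(-1)}=0$, and let $u^{(\nu)}$ solve
\[
Lu^{(\nu)}=B(u^{(\nu)},u^{(\nu-1)})
\]
with the $\nu$th data. If $u^{(\nu-1)}\in\D$ has small gradient, this is a linear symmetric hyperbolic system with smooth coefficients that are constant outside a compact set. By the classical linear theory it has a unique solution, which lies in $\D$.

Write $u=u^{(\nu-1)}$ and $v=u^{(\nu)}$, and suppose that $\|u\|_*$ is small. By isotropy, $Z$ commutes with $L$ and obeys the Leibniz rule on $B$. Hence, for $|a|\leq s$,
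\begin{equation}\label{leib}
LZ^av-B(Z^av,u)=\sum B(Z^bv,Z^cu),
\end{equation}
a finite sum of terms with $|b|+|c|=|a|$ and $|c|\geq1$. Each term is $O(|\partial v|_{|b|+1}|\partial u|_{|c|})$, so the first line of \eqref{prod} applies to it. That line also applies to $|\partial u|_1|\partial Z^av|$. Using \eqref{lin} for each $Z^av$, we get
\[
\|v\|_*\leq C_1\varepsilon+C\int_0^T[u]_s[v]_s\,dt\leq C_1\varepsilon+C_2\ell_T\|u\|_*\|v\|_* .
\]
Take $A=2C_1$, and take $\kappa,\varepsilon_0$ so small that $C_2A\varepsilon\ell_T\leq1/2$ and \eqref{lin} holds for $\|u\|_*\leq A\varepsilon$. By induction, $\|u^{(\nu)}\|_*\leq A\varepsilon$ for all $\nu$.

\medskip
\emph{Step 2. Convergence.} Suppose that $Lv=B(v,u)$, $Lv'=B(v',u')$ and $\|u\|_*\leq A\varepsilon$. Then $L(v-v')-B(v-v',u)=B(v',u-u')$. By \eqref{lin} and the second line of \eqref{prod},
\begin{equation}\label{diff}
\|v-v'\|_{X(T)}\leq C\|\partial(v-v')(0)\|+C\int_0^T\big([u]_s[v-v']_0+[v']_s[u-u']_0\big)dt .
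\end{equation}
For $d_\nu=\|u^{(\nu+1)}-u^{(\nu)}\|_{X(T)}$ this gives $d_\nu\leq C2^{-\nu}\varepsilon+CA\varepsilon\ell_T(d_\nu+d_{\nu-1})$. Decrease $\kappa$ and $\varepsilon_0$ so that $CA\varepsilon\ell_T\leq1/4$. Then $\sum d_\nu<\infty$, and $u^{(\nu)}$ converges in the $X(T)$ norm to a function $u$ with data $(u_0,u_1)$. By weak compactness, $\|u\|_*\leq A\varepsilon$ and $Z^au\in L^\infty_tL^6_x$ for $|a|\leq s$. The first derivatives of $u^{(\nu)}$ converge strongly in $L^2(S_T)$ and the second spatial derivatives converge weakly. Hence $u$ solves \eqref{Cauchy}.

\medskip
\emph{Step 3. Uniqueness.} Let $u'$ be another solution with $\|u'\|_*<\infty$. The equation gives $\partial_t^2u,\partial_t^2u'\in L^\infty_tL^2_x$, so Remark \ref{rem:density} applies to $u-u'$. Suppose that the two solutions have the same data at time $t_0$. Apply \eqref{diff} with $v=u$ and $v'=u'$ on $[t_0,t_0+\tau]\subset[0,T]$, where $\tau\leq1$. With the $X$ norm taken on this interval,
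\[
\|u-u'\|_X\leq C\big\|[u]_s+[u']_s\big\|_{L^2(t_0,t_0+\tau)}\|u-u'\|_X .
\]
The coefficient on the right is less than $1$ for small $\tau$, uniformly in $t_0$. Finitely many such steps give $u=u'$.

\medskip
\emph{Step 4. The solution belongs to the closure of $\D$.} Let $v=Z^au$ with $|a|\leq3$, and let $h$ be as in \eqref{Lh}. Then $h$ is bounded and Lipschitz, since $\partial u\in L^\infty_tH^3$. By \eqref{Lh}, \eqref{leib} and Lemma \ref{lem:product}, we have $L_hv\in L^\infty_tL^2_x$. In particular $\partial_t^2v\in L^\infty_tH^{-1}$.

Let $J_\sigma$ be a radial mollifier in $x$; it commutes with $L$ and $Z$. Friedrichs' lemma (see \cite[Lemma 17.1.5]{Hormander}) says that, for Lipschitz $h$ and $\psi\in L^2$, the commutator $\nabla(hJ_\sigma\psi-J_\sigma(h\psi))$ has $L^2$ norm at most $C\|\nabla h\|_{L^\infty}\|\psi\|$ and tends to zero in $L^2$ as $\sigma\to0$. By dominated convergence, $L_hJ_\sigma v\to L_hv$ and $\nabla J_\sigma v\to\nabla v$ in $L^1_tL^2_x$. Also $\partial J_\sigma v(0)$ converges in $L^2$. Remark \ref{rem:density} allows us to apply \eqref{KSSclean} to $J_\sigma v-J_{\sigma'}v$, and we conclude that $\|J_\sigma u-u\|_*\to0$.

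For fixed $\sigma$, the approximation in Remark \ref{rem:density} uses radial cut-offs and so works for all $Z^aJ_\sigma u$ at once. Thus $J_\sigma u\in X^4_Z(T)$, and hence $u\in X^4_Z(T)$. Consequently $\partial u\in C([0,T];H^3)$, and the equation gives $\partial_t^2u\in C([0,T];H^2)$. So $u\in C^2(S_T)$ is a classical solution. \qed

\section{Proof of Theorem \ref{thm:rad}}\label{sec4}

In the radial case the product estimates cost one derivative less, because of the following inequality. This is the only place where $\delta\leq1/4$ is used.

\begin{Lemma}\label{lem:radial}
Let $\Phi\in H^1(\R^3;\R^d)$, and suppose that $|\Phi|$ depends only on $r$. Then
\[
|\Phi(x)|\leq Cw(r)\big(\|w\Phi\|+\|w\nabla\Phi\|\big).
\]
\end{Lemma}

\begin{proof}
Let $\psi(r)=|\Phi(x)|$, so that $|\psi'|\leq|\nabla\Phi|$, and put $W=\|w\Phi\|+\|w\nabla\Phi\|$. For $r\geq1$ we have $r^2w^2\approx r$. The Sobolev inequality on $[r,r+1]$ gives
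\[
\psi(r)^2\leq C\int_r^{r+1}(\psi^2+|\psi'|^2)\,d\rho\leq Cr^{-1}W^2\leq Cw(r)^2W^2 .
\]
For $r\leq1$ we have $r^2w^2\approx r^{1+2\delta}$, and so
\[
\psi(r)\leq\psi(1)+\Big(\int_r^1\rho^{-1-2\delta}d\rho\Big)^{1/2}\Big(\int_r^1|\psi'|^2\rho^{1+2\delta}d\rho\Big)^{1/2}\leq Cr^{-\delta}W .
\]
Since $\delta\leq1/4$, we have $r^{-\delta}\leq r^{-1/2+\delta}\leq Cw(r)$ in this range.
\end{proof}

We now use the notation of Section \ref{sec3} with $s=2$ and $Z=\nabla$, so that $\|u\|_*=\|u\|_{X^3(T)}$. If $u$ is radial, the Euclidean lengths of the arrays $\partial u$ and $\partial\nabla u$ depend only on $r$. Lemma \ref{lem:radial} then gives the pointwise bound
\[
|\partial u|_1\leq Cw\,[u]_2 .
\]
This implies \eqref{prod} for radial $u$ and $v$, since $j+k\leq3$ forces $j\leq1$ or $k\leq1$. The estimate \eqref{lin} remains valid, because $H^2\subset L^\infty$ and $H^1\subset L^3$. The approximating data in Step 1 are radial, and by isotropy and linear uniqueness so is every iterate. Steps 1--3 therefore apply without change. They give a solution $u\in X^3_{\rm rad}(T_\varepsilon)$ with $\|u\|_{X^3(T_\varepsilon)}\leq A\varepsilon$, and show that it is the only solution in that class. \qed

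\end{document}
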